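# An elementary proof of the energy scaling law for clamped d-cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olbermann proved that a von Kármán sheet clamped to a d-cone, with bending penalized in $L^p$ for $2<p<8/3$, has minimal energy of order $h^{p/(p-1)}$. We give a short proof that uses neither interpolation theory nor the Brouwer degree. The main step is to test a Poisson equation with one explicit function. The proof also covers the endpoint $p=8/3$.

## 1. The theorem

Let $B_R\subset\mathbb R^2$ be the disc of radius $R$ about the origin. We identify $S^1$ with $\mathbb R/2\pi\mathbb Z$ and write $x=r\,n(t)$, where $n=(\cos t,\sin t)$. We put $(a_1,a_2)^\perp=(-a_2,a_1)$. Matrices carry the Frobenius norm, and $\|\cdot\|_q$ is the norm of $L^q(\mathbb R^2)$.

Let $\beta\in W^{2,p}(S^1)$ satisfy
$$
\int_{S^1}(\beta^2-\beta'^2)\,dt=0,\qquad \int_{S^1}|\beta+\beta''|\,dt>0. \tag{1}
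$$
The function $\zeta(t)=\frac12\int_0^t(\beta^2-\beta'^2)$ is then periodic. The *d-cone* is the pair of Lipschitz maps
$$
u_\beta=r\left(-\tfrac12\beta^2\,n+\zeta\,n^\perp\right),\qquad v_\beta=r\beta .
$$
Let $\mathcal A_{\beta,p}$ be the set of $(u,v)\in W^{1,2}(B_1;\mathbb R^2)\times W^{2,p}(B_1)$ with $u=u_\beta$, $v=v_\beta$ and $Dv=Dv_\beta$ on $\partial B_1$. The strain and the energy are
$$
e(u,v)=\operatorname{sym}Du+\tfrac12Dv\otimes Dv,\qquad
I_{h,p}(u,v)=\|e(u,v)\|_{L^2(B_1)}^2+h^2\|D^2v\|_{L^p(B_1)}^2 .
$$
The letters $c,C$ denote positive constants depending only on $\beta$ and $p$.

**Theorem.** *Let $2<p\le 8/3$ and $p'=p/(p-1)$, and let $\beta\in W^{2,p}(S^1)$ satisfy (1). Then, for $0<h\le1$,*
$$
c\,h^{p'}\le\inf_{\mathcal A_{\beta,p}}I_{h,p}\le C\,h^{p'} .
$$

The restriction to bounded thickness $h$ is implicit in [7]. It is needed only for the upper bound.

### Previous results

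For $2<p<8/3$ the theorem is due to Olbermann [7], whose proof is the only one I know. His lower bound has two substantial steps.

- The curvature $\det D^2v$ is interpolated between $W^{-2,2}$ and $L^{p/2}$. This uses the Littlewood–Paley description of Sobolev spaces, and the real interpolation and embedding theorems for Triebel–Lizorkin spaces.
- The Brouwer degree of $Dv$ is shown not to vanish identically. This uses a smoothing of $\beta$, Sard's lemma, density points, an ODE continuation argument and Wirtinger's inequality.

For $p=2$, Brandman, Kohn and Nguyen [2] and Müller and Olbermann [6] proved the scaling $h^2\log(1/h)$ in the geometrically nonlinear model, with the centre of the sheet constrained. The recent preprint [8] proves a logarithmic lower bound for clamped sheets without that constraint.

### What is new

Both steps of [7] are replaced by short direct arguments.

- **Lemma 1** replaces the interpolation. It is an inequality with constant $1$, proved by one integration by parts and completing a square. It includes $p=8/3$, which is not covered in [7].
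- **Lemma 2** replaces the degree argument. It rests on the fact that a map has at most countably many isolated zeros, and it needs no smoothing of $\beta$.

Beyond basic measure theory and calculus of Sobolev functions, we use only Plancherel's theorem and the embedding $H^1(\mathbb R^2)\subset L^q(\mathbb R^2)$ for $2\le q<\infty$.

From [7] we keep the upper bound construction, the extension by the cone, and the idea of pairing $\det D^2v$ with a function of $Dv$. Testing an elliptic equation with powers and truncations of its solution is a classical device; see [1], and see [3] for its use in Gagliardo–Nirenberg inequalities.

The complete proof occupies Sections 2–5. The appendix, which is not needed for the theorem, shows that the same two lemmas also handle $p=2$.

## 2. The cone and the upper bound

The gradient of $v_\beta$ depends only on the angle:
$$
Dv_\beta=\Gamma(t):=\beta n+\beta' n^\perp,\qquad \Gamma'=(\beta+\beta'')\,n^\perp. \tag{2}
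$$
Hence $\det D^2v_\beta=0$ and $|D^2v_\beta|=|\beta+\beta''|/r$ away from the origin. Since $p>2$, we have $D^2v_\beta\in L^p(\mathbb R^2\setminus B_1)$. In the frame $(n,n^\perp)$, the matrix $\operatorname{sym}Du_\beta$ has diagonal entries $-\frac12\beta^2$, $-\frac12\beta'^2$ and off-diagonal entry $-\frac12\beta\beta'$. Thus $e(u_\beta,v_\beta)=0$.

Let $V=\chi v_\beta$, where $\chi$ is smooth, vanishes near $0$, and equals $1$ outside $B_{1/2}$. Then $DV$ is bounded and $D^2V\in L^p(\mathbb R^2)$. For $0<\ell\le1$ put $v(x)=\ell V(x/\ell)$. The pair $(u_\beta,v)$ is admissible. Its strain is bounded by $C$ and vanishes outside $B_\ell$. Therefore
$$
I_{h,p}(u_\beta,v)\le C\ell^2+Ch^2\ell^{4/p-2}.
$$
The choice $\ell=h^{p'/2}$ gives the upper bound.

## 3. A curvature inequality

**Lemma 1.** *Let $2<p\le8/3$ and $\theta=2-4/p$, so that $0<\theta\le\frac12$. Let $u\in H^1_{\rm loc}(\mathbb R^2;\mathbb R^2)$ and $v\in W^{2,p}_{\rm loc}(\mathbb R^2)$, with $e=e(u,v)\in L^2$ and $D^2v\in L^p$. If $\psi\in W^{1,p}(\mathbb R^2)$ has compact support and $|\psi|\le1$, then*
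$$
\int_{\mathbb R^2}\psi\,\det D^2v\;\le\;\|e\|_2^{\theta}\left(\|D^2v\|_p^2+\|D\psi\|_p^2\right).
$$

*Proof.* **The Poisson equation.** Put $f=\det D^2v$, so that $|f|\le\frac12|D^2v|^2$. We have the usual compatibility identity
$$
f=2\partial_1\partial_2e_{12}-\partial_2^2e_{11}-\partial_1^2e_{22}.
$$
It follows by differentiation for smooth $u,v$, and by approximation it holds in distributions in general. Define $w$ through its Fourier transform,
$$
\hat w(\xi)=-|\xi|^{-2}\,\xi^\perp\cdot\hat e(\xi)\,\xi^\perp .
$$
Then $\Delta w=f$, and $\|w\|_2\le\|e\|_2$ by Plancherel's theorem. Since $H^1\subset L^{p/(p-2)}$, we have $f\in L^{p/2}\subset H^{-1}$. Hence $w=(1-\Delta)^{-1}(w-f)\in H^1$, and the equation $\Delta w=f$ can be tested with any function in $H^1$.

**The test function.** For $\varepsilon>0$, define a regularized square root of $w$ by
$$
z=\operatorname{sgn}(w)\left(\sqrt{|w|+\varepsilon^2}-\varepsilon\right).
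$$
This is a Lipschitz $C^1$ function of $w$ that vanishes at $w=0$. So $z\in H^1$, and
$$
|z|\le|w|^{1/2},\qquad Dw=2(|z|+\varepsilon)\,Dz .
$$
Let $T(a)=\max\{-1,\min\{a,1\}\}$, and set
$$
\phi=T(\psi+z)\in H^1,\qquad m=\min\{|w|^{1/2},2\}.
$$
Since $T(\psi)=\psi$, we have $|\psi-\phi|\le\min\{|z|,2\}\le m$. Thus
$$
\int f\,(\psi-\phi)\le\frac12\int m\,|D^2v|^2. \tag{3}
$$
Next, $D\phi=\mathbf 1_A\,(D\psi+Dz)$, where $A=\{|\psi+z|<1\}$. On $A$ we have $|z|<2$, and so $|z|\le m$. The inequality $-a\cdot(a+b)\le\frac14|b|^2$ now gives
$$
\int f\phi=-\int Dw\cdot D\phi
=-\int_A2(|z|+\varepsilon)\,Dz\cdot(Dz+D\psi)
\le\frac12\int(m+\varepsilon)\,|D\psi|^2. \tag{4}
$$

**Conclusion.** Add (3) and (4), and let $\varepsilon\to0$. Because $0<\theta\le\frac12$, we have $m\le2|w|^\theta$ (consider $|w|\le1$ and $|w|>1$ separately). Hence
$$
\int f\psi\le\int|w|^\theta\left(|D^2v|^2+|D\psi|^2\right)
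\le\|w\|_2^\theta\left(\|D^2v\|_p^2+\|D\psi\|_p^2\right).
$$
The last step is Hölder's inequality with $\frac\theta2+\frac2p=1$. Since $\|w\|_2\le\|e\|_2$, the lemma follows. ∎

## 4. The boundary curve

The next lemma expresses that the closed curve $\Gamma=(\Gamma_1,\Gamma_2)$ in (2) cannot cancel itself by retracing its path.

**Lemma 2.** *Let $\beta\in W^{2,1}(S^1)$, and suppose that $\beta+\beta''$ is not almost everywhere zero. Then there is $g\in C_c^\infty(\mathbb R^2)$ with $|\partial_1g|\le1$ and*
$$
\kappa:=\int_{S^1}g(\Gamma(t))\,\Gamma_2'(t)\,dt>0 .
$$

*Proof.* Let $G$ be the set of $t\in S^1$ at which $\beta'$ is differentiable and $\beta+\beta''\ne0$. By (2), $\Gamma'$ is a nonzero multiple of $n^\perp$ on $G$, and it vanishes almost everywhere outside $G$.

We claim that at most countably many pairs $(s,t)\in G\times G$ satisfy
$$
\Gamma(s)=\Gamma(t)\quad\text{and}\quad\Gamma'(s)\ne\Gamma'(t).
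$$
Such a pair has $s\neq t$, and there are two cases.

- If $s\ne t+\pi$, then $\Gamma'(s)$ and $\Gamma'(t)$ are linearly independent. So $(s,t)$ is an isolated zero of $(a,b)\mapsto\Gamma(a)-\Gamma(b)$.
- If $s=t+\pi$, then $b\mapsto\Gamma(b+\pi)-\Gamma(b)$ vanishes at $t$ with nonzero derivative. So $t$ is an isolated zero of this map.

Each of the two maps has at most countably many isolated zeros. This proves the claim.

The function $\Gamma_2'=(\beta+\beta'')\cos t$ has mean zero and is not almost everywhere zero. It is therefore positive on some compact set $K\subset G$ of positive measure. By the claim, almost every $t$ with $\Gamma(t)\in\Gamma(K)$ satisfies either $\Gamma'(t)=0$ or $\Gamma'(t)=\Gamma'(s)$ for some $s\in K$. In both cases $\Gamma_2'(t)\ge0$. Hence
$$
\int_{S^1}\mathbf 1_{\Gamma(K)}(\Gamma(t))\,\Gamma_2'(t)\,dt\ge\int_K\Gamma_2'\,dt>0 .
$$
As $\Gamma(K)$ is compact, its indicator is a pointwise limit of functions $g_j\in C_c^\infty(\mathbb R^2)$ with $0\le g_j\le1$. By dominated convergence, $\int g_j(\Gamma)\Gamma_2'\,dt>0$ for some $j$. Take $g$ to be a small positive multiple of this $g_j$. ∎

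## 5. The lower bound

Let $(u,v)\in\mathcal A_{\beta,p}$, and write
$$
M=\|e(u,v)\|_{L^2(B_1)},\qquad N=\|D^2v\|_{L^p(B_1)},\qquad I=M^2+h^2N^2 .
$$
Extend $(u,v)$ by $(u_\beta,v_\beta)$ outside $B_1$. The boundary conditions give $u\in H^1_{\rm loc}$ and $v\in W^{2,p}_{\rm loc}$. By Section 2, both $e(u,v)$ and $\det D^2v$ vanish outside $B_1$.

Fix a radial function $\eta\in C_c^\infty(B_3)$ with $0\le\eta\le1$ and $\eta=1$ on $B_2$. With $g$ from Lemma 2, put
$$
\psi=\eta\,(\partial_1g)(Dv).
$$
Then $|\psi|\le1$ and $\|D^2v\|_p+\|D\psi\|_p\le C(1+N)$.

Write $J(a,b)=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$. Integration by parts gives $\int\eta\,J(a,b)=-\int a\,J(\eta,b)$ for smooth $a,b$, and hence for $a,b\in H^1_{\rm loc}$. Together with the chain rule, this yields
$$
\int\psi\det D^2v=\int\eta\,J\big(g(Dv),\partial_2v\big)=-\int g(Dv)\,J(\eta,\partial_2v). \tag{5}
$$
On the support of $D\eta$ we have $Dv=\Gamma(t)$ and $J(\eta,\partial_2v)=\eta'(r)\Gamma_2'(t)/r$. So the right side of (5) equals
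$$
-\int_2^3\eta'(r)\,dr\int_{S^1}g(\Gamma)\,\Gamma_2'\,dt=\kappa .
$$
In particular $\kappa\le\int_{B_1}|\det D^2v|\le CN^2$, so $N\ge c$. Lemma 1 now gives
$$
\kappa\le CM^\theta(1+N)^2\le CM^\theta N^2\le Ch^{-2}I^{1+\theta/2}.
$$
Since $1+\theta/2=2/p'$, we conclude that $I\ge c\,h^{p'}$. The theorem is proved. ∎

## Appendix. The case $p=2$

Applying Lemma 1 at every scale gives the logarithmic law that was expected in [7]. In view of [8], of which I have seen only excerpts, I claim no priority for this statement.

**Corollary.** *If $\beta\in W^{2,2}(S^1)$ satisfies (1) and $0<h\le\frac12$, then*
$$
c\,h^2\log(1/h)\le\inf_{\mathcal A_{\beta,2}}I_{h,2}\le C\,h^2\log(1/h).
$$

*Proof.* For the upper bound, take $\ell=h$ in the construction of Section 2 and note that $\int_{B_{1/h}}|D^2V|^2\le C\log(1/h)$.

For the lower bound, keep the notation of Section 5 with $p=2$. Identity (5) and the bound $N\ge c$ remain valid. Write $\delta_yF=F(\cdot-y)-F$. For $q\in\{8/3,4\}$ set
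$$
\omega_q(\ell)=\ell^{-2/q}\sup_{|y|\le\ell}\|\delta_yDv\|_q,\qquad \omega=\omega_{8/3}+\omega_4 .
$$
We first show that
$$
\int_0^1\omega(\ell)^2\,\frac{d\ell}{\ell}\le CN^2. \tag{6}
$$
Split $Dv=F+DV$, where $F\in H^1_0(B_1)$ and $\|DF\|_2\le CN$. The Sobolev embedding $\dot H^{1-2/q}(\mathbb R^2)\subset L^q$ gives, for $|y|\le\ell$,
$$
\|\delta_yF\|_q^2\le C\int|\xi|^{2-4/q}\min\{1,\ell|\xi|\}^2\,|\hat F(\xi)|^2\,d\xi .
$$
The integral of the right side against $\ell^{-4/q}\,d\ell/\ell$ is at most $C\|DF\|_2^2$.

Since $\Gamma\in H^1(S^1)\subset C^{1/2}$, we have $|\delta_yDV(x)|^2\le C|y|/(1+|x|)$ for $|y|\le1$. Use this on $|\delta_yDV|^{q-2}$, and estimate the remaining square by the fundamental theorem of calculus:
$$
\|\delta_yDV\|_q^q\le C|y|^{1+q/2}\int(1+|x|)^{1-q/2}|D^2V|^2\,dx\le C|y|^{1+q/2}.
$$
So $DV$ contributes at most $C\ell^{1/2-1/q}$ to $\omega_q(\ell)$. This proves (6).

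Now let $(u_\ell,v_\ell)=\rho_\ell*(u,v)$, where $\rho_\ell\ge0$ is a standard mollifier supported in $B_\ell$. We use the commutator estimate of [4], in the way it is used for isometric immersions in [5]. The matrix $\rho_\ell*(Dv\otimes Dv)-Dv_\ell\otimes Dv_\ell$ is a covariance matrix, so its norm is at most $\int\rho_\ell(y)|\delta_yDv|^2\,dy$. Also $D^2v_\ell=\int D\rho_\ell(y)\otimes\delta_yDv\,dy$. Hence
$$
\|e(u_\ell,v_\ell)\|_2\le M+\ell\omega^2,\qquad \|D^2v_\ell\|_{8/3}\le C\ell^{-1/4}\omega .
$$

Apply (5) to $v_\ell$ and $\psi_\ell=\eta\,(\partial_1g)(Dv_\ell)$. For $\ell<1$ the right side involves only the mollified cone on $B_3\setminus B_2$, and it tends to $\kappa$ as $\ell\to0$. It is thus at least $\kappa/2$ for $\ell\le\ell_0$, where $\ell_0\in(0,1)$ depends only on $\beta$. Lemma 1 with exponent $8/3$ gives, for $M<\ell\le\ell_0$,
$$
\kappa/2\le C(M+\ell\omega^2)^{1/2}(1+\ell^{-1/2}\omega^2)\le C(1+\omega)(\ell^{1/2}+\omega^2).
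$$
After decreasing $\ell_0$, this forces $\omega(\ell)\ge c$ whenever $M<\ell\le\ell_0$. By (6) and $N\ge c$, it follows that $M>0$ and $N^2\ge c\log(1/M)$.

If $M^2\le h$, then $I\ge h^2N^2\ge c\,h^2\log(1/h)$. Otherwise $I\ge h\ge h^2\log(1/h)$. ∎
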